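# The sharp form of the noncommutative AM–GM inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recht and Ré conjectured that the average of all orderings of a product of $n$ positive semidefinite matrices has norm at most $\|\bar A\|^n$, where $\bar A$ is their mean. The conjecture is false, and we determine what replaces it. The best constant is $(e/2)^n$ up to a polynomial factor, and we find it to the same accuracy for every product length. For contractions the inequality holds with exponent $n\ln2$ in place of $n$, and $\ln2$ is optimal. We also find the optimal exponential contraction of one randomly reshuffled sweep of relaxed projections, in mean and in mean square. Without relaxation the two bases are $1/2$ and $16/27$.

## 1. Introduction

Matrices are real and of arbitrary dimension, $\|\cdot\|$ is the operator norm, and $\pi$ is a uniform permutation of $[n]$. For positive semidefinite (PSD) matrices $A_1,\dots,A_n$, not all zero, put

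$$\bar A=\frac1n\sum_iA_i,\qquad W_k=\mathbb E\,A_{\pi(k)}\cdots A_{\pi(1)},\qquad K(n,k)=\sup\frac{\|W_k\|}{\|\bar A\|^k}.$$

Thus $W_k$ and $\bar A^k$ are the expected products under sampling without and with replacement. Recht and Ré [2] conjectured that $K(n,k)=1$, as an explanation for the success of random reshuffling.

The algorithmic version of the problem concerns matrices with

$$0\preceq H_i\preceq I,\qquad \sum_iH_i\succeq\lambda I,\tag{1}$$

and the sweep $T=(I-\omega H_{\pi(n)})\cdots(I-\omega H_{\pi(1)})$, where $0<\omega<2$. This covers the Kaczmarz, Gauss–Seidel and SOR methods. Under independent sampling, $n$ steps contract the mean-square error by a factor of at most $e^{-\omega(2-\omega)\lambda}$. The question is what reshuffling guarantees.

### Previous results

* **Where the conjecture holds.** It holds for $k\le3$ [2, 3, 5], and Zhong [7] proved it for $n\ge2\lceil k/2\rceil^2$. For $k=n$ it holds when $(1-c/\sqrt n)I\preceq A_i\preceq I$, and this scale is optimal (X. Liu [9], improving Peng [8]).
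* **Where it fails.** Lai and Lim [5] disproved it at $n=k=5$, and De Sa [6] gave explicit counterexamples. These examples, and their variants in [7], have ratio below $e$. Tensoring De Sa's examples over disjoint index sets gives growth of about $1.07^n$.
* **General upper bounds.** Albar, Junge and Zhao [4] proved a dimension-free bound on $K(n,k)$. Classical polarization gives $K(n,n)\le n^n/n!\le e^n$.
* **Sweeps.** For rank-one projections, Oswald and Zhou [11] obtained the mean-square factor $1-\omega(2-\omega)\lambda/(1+\omega\|\sum H_i\|)^2$. Li and Sun [12] obtained $1-\min(\lambda,\frac12)$ for coordinate descent, where $\omega=1$ and $\lambda\le1$. Their result also covers nonquadratic objectives. Neither factor decays exponentially in $\lambda$.

Zehua Liu [10] found the exponential rate for a different inequality, in which norms are taken before averaging. To my knowledge, neither the growth rate of $K$ nor the optimal bases under (1) were known.

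### New results

Define

$$\varphi(\theta)=-\frac12\int_0^\theta\ln(1-u^2)\,du=\frac{\theta^3}6+\frac{\theta^5}{20}+\cdots,\qquad\varphi(1)=1-\ln2 .$$

**Theorem 1.** There is an absolute constant $C$ such that, for all $n\ge2$ and $1\le k\le n$,

$$n^{-C}e^{n\varphi(k/n)}\le K(n,k)\le e^{n\varphi(k/n)}.$$

In particular $K(n,n)^{1/n}\to e/2$. The conjecture holds up to a factor $1+o(1)$ when $k=o(n^{2/3})$. It fails by a superpolynomial factor when $k^3/(n^2\ln n)\to\infty$.

**Theorem 2.** If $0\preceq A_i\preceq I$, then $\|W_n\|\le\|\bar A\|^{\,n\ln2}$. No constant larger than $\ln2$ works for all $n$, even for orthogonal projections.

For $0<\omega<2$, let $\tau\in(0,\frac12)$ be the smaller root of

$$(\omega-\tau)(1-2\tau)=\tau(1-\tau),\tag{2}$$

and put

$$p(\omega)=1-\omega+\tfrac12\omega^2,\qquad q(\omega)=1-(2-\omega)(2\tau-3\tau^2+2\tau^3).$$

For $\omega=1$ we have $\tau=1/3$, $p=1/2$ and $q=16/27$.

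**Theorem 3.** Under (1), for every vector $x$,

$$\|\mathbb E\,T\|\le p(\omega)^\lambda,\qquad\mathbb E|Tx|^2\le q(\omega)^\lambda|x|^2 .$$

For each $\omega$, neither base can be decreased, even if all $H_i$ are orthogonal projections.

### Method

Our upper-bound proofs resemble Bolognani and Zampieri's analysis of a randomized microgrid controller [1, Section V and Appendix B]. They view local updates as orthogonal projections. They prove a one-step inequality between quadratic forms that involves only the averaged update, and then iterate it. They also observe that the second-moment operator is a self-adjoint average of tensor squares. A related one-step argument appears in [15].

That argument needs independent steps. We handle dependent steps by adding the used indices to the state and letting the quadratic form vary with time. The averaged operator still controls each step, and explicit constructions show that the resulting rates are sharp.

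## 2. Upper bounds in Theorems 1 and 2

Fix unit vectors $x,y$. Put $\mu=\|\bar A\|$ and $w=\langle y,W_kx\rangle$, and assume $w\ne0$.

We use the middle $k$ positions of the permutation. Let $s=\lfloor(n-k)/2\rfloor$ and $U_j=\{\pi(1),\dots,\pi(j)\}$, and set

$$\psi_s=x,\qquad\psi_j=\mathbb E\big[A_{\pi(j)}\cdots A_{\pi(s+1)}x\mid U_j\big]\quad(s<j<s+k).$$

Given $U_j$, the index $\pi(j)$ is uniform on $U_j$. The index $\pi(j+1)$ is uniform on the complement and independent of the order of $U_j$. Hence

$$\psi_j=\mathbb E[A_{\pi(j)}\psi_{j-1}\mid U_j],\qquad w=\mathbb E\langle y,A_{\pi(s+k)}\psi_{s+k-1}\rangle .$$

Define

$$e_j=\mathbb E|\psi_j|^2,\qquad\alpha_j=\mathbb E\langle\psi_j,A_{\pi(j)}\psi_j\rangle,\qquad\beta_j=\mathbb E\langle\psi_j,A_{\pi(j+1)}\psi_j\rangle .$$

Since $w\neq0$, every $e_j$ is positive. For $s<j<s+k$ and $t_j=j/n$,

$$t_j\alpha_j+(1-t_j)\beta_j=\mathbb E\langle\psi_j,\bar A\psi_j\rangle\le\mu e_j.\tag{3}$$

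Cauchy–Schwarz applied to $e_j=\mathbb E\langle\psi_j,A_{\pi(j)}\psi_{j-1}\rangle$ gives $e_j^2\le\alpha_j\beta_{j-1}$. Thus $\beta_j\le(\alpha_j\beta_j/e_j^2)\beta_{j-1}$. Cauchy–Schwarz also gives $w^2\le\mu\beta_{s+k-1}$, and $\beta_s=\langle x,\bar Ax\rangle\le\mu$. Therefore

$$w^2\le\mu^2\prod_{j=s+1}^{s+k-1}\frac{\alpha_j\beta_j}{e_j^2}.\tag{4}$$

**Theorem 1.** Put $u_j=2t_j-1$ and $f(u)=-\frac12\ln(1-u^2)$. By (3) and the scalar AM–GM inequality, $\alpha_j\beta_j/e_j^2\le\mu^2/(1-u_j^2)$.

The function $f$ is convex and nonnegative. The intervals $[u_j-\frac1n,u_j+\frac1n]$ have disjoint interiors and lie in $[-\frac kn,\frac kn]$. So

$$\ln\frac{|w|}{\mu^k}\le\sum_jf(u_j)\le\frac n2\int_{-k/n}^{k/n}f=n\varphi(k/n).$$

**Theorem 2.** Now $k=n$ and $s=0$. The ratios $a=\alpha_j/e_j$ and $b=\beta_j/e_j$ lie in $[0,1]$, so (3) gives

$$(ab)^{\max(t_j,1-t_j)}\le a^{t_j}b^{1-t_j}\le\mu .$$

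By (4), $|w|\le\mu^\gamma$, where, with $m=\lceil n/2\rceil$,

$$\gamma=1+\frac12\sum_{j=1}^{n-1}\frac n{\max(j,n-j)}=n\sum_{j=m}^{2m-1}\frac1j\ge n\ln2 .$$

As $\mu\le1$, the bound follows. ∎

## 3. The lower bound in Theorem 1

First let $k=2N\le n$. We use harmonic multilinear polynomials, a standard tool on slices of the Boolean cube [16]. De Sa's simplex example lives on degrees $0$ and $1$ of this space. We use all degrees up to $N$.

### 3.1 Harmonic polynomials

Let $V=\mathbb R[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$, with the monomials $x_B$, $B\subseteq[n]$, orthonormal. Let $V_m$ be its part of degree $m$. Write $x_i$ also for multiplication by $x_i$, and $\partial_i$ for its adjoint. Then $\partial_ix_i=1-x_i\partial_i$ is the orthogonal projection onto the monomials that omit $i$.

Put $X=\sum x_i$ and $D=\sum\partial_i$. On $V_m$ we have $DX-XD=n-2m$.

Let $P$ be the orthogonal projection onto $\ker D=(XV)^\perp$, and let $h_B=Px_B$. Since $\partial_i$ commutes with $D$, it preserves $\ker D$. Since $x_i$ commutes with $X$, we have $Px_iP=Px_i$. Write $d_m=n-2m+2$.

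**Lemma 4.** If $1\le|B|=m\le n/2$, $i\notin B$ and $d=d_m$, then

$$\partial_ih_B=-\frac1d\sum_{j\in B}h_{B\setminus j}-\frac2{d(d+1)}\sum_{\{j,l\}\subseteq B}h_{(B\cup i)\setminus\{j,l\}},$$

where the last sum is over two-element subsets, and

$$Px_i\partial_ih_B=-\frac1d\sum_{j\in B}h_{(B\cup i)\setminus j}.$$

*Proof.* For $g\in V_{m-r}$, the commutation relation gives $DX^rg=X^rDg+r(d+r-1)X^{r-1}g$. It follows that

$$h_B=\sum_{r=0}^m\frac{(-1)^rX^rD^rx_B}{r!\,d(d+1)\cdots(d+r-1)}.$$

Indeed, the right side is annihilated by $D$ and is congruent to $x_B$ modulo $XV$.

If $g$ does not involve $x_i$, then $\partial_iX^rg=r(X-x_i)^{r-1}g$. Modulo $XV$, this equals $g$ for $r=1$, equals $-2x_ig$ for $r=2$, and vanishes for all other $r$. Applying this to $g=D^rx_B$ and using $\partial_ih_B=P\partial_ih_B$ gives the first formula. The second follows from $Px_iP=Px_i$ and $x_i^2=0$. ∎

### 3.2 The matrices

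Let $\mathcal H=\bigoplus_{m=0}^N(V_m\cap\ker D)$. For $\varepsilon\in[0,1]$, define nonnegative numbers by

$$a_0^2=\frac\varepsilon{n+2},\qquad a_m^2=\frac1{n-m+2}\quad(0<m<N),\qquad b_m^2=\frac1m\quad(0<m\le N).$$

All other $a_m$ and $b_m$ are zero. Define PSD operators $A_i$ on $\mathcal H$ by

$$\langle f,A_if\rangle=\sum_{m=0}^{N-1}\big|a_m\partial_ix_if_m+b_{m+1}\partial_if_{m+1}\big|^2 .$$

On summing over $i$, the cross terms become multiples of $\langle f_m,Df_{m+1}\rangle=0$. Hence $\sum_iA_i$ acts in degree $m$ as the scalar $(n-m)a_m^2+mb_m^2\le2$. Thus $\|\bar A\|\le2/n$.

For $|B|=m$ and $i\notin B$,

$$A_ih_B=a_mb_{m+1}h_{B\cup i}+a_m^2h_B+(b_m^2-a_m^2)Px_i\partial_ih_B+a_{m-1}b_m\partial_ih_B .$$

Lemma 4 expands this in vectors $h_{B'}$ with $B'\subseteq B\cup i$. The sum of the coefficients for each size of $B'$ depends only on $m$:

| Size of $B'$ | Sum of coefficients |
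|---|---|
| $m+1$ | $a_mb_{m+1}$ |
| $m$ | $\big((n-m+2)a_m^2-mb_m^2\big)/d_m$ |
| $m-1$ | $-a_{m-1}b_m\,m(n-m+2)/\big(d_m(d_m+1)\big)$ |

When we apply $k$ distinct $A_i$ to $h_\emptyset=1$, the condition $i\notin B$ holds at every step. So $w(\varepsilon)=\langle1,W_k1\rangle$ is a sum over paths of length $2N$ from height $0$ to height $0$, with the step weights in the table.

A level step has weight $0$ at heights $1,\dots,N-1$, and it cannot occur at height $N$. At height $0$ it has weight $\varepsilon/(n+2)$.

Pair each step $m-1\to m$ with a step $m\to m-1$. The pair has weight $-\nu_m$ if $m\ge2$ and $-\varepsilon\nu_1$ if $m=1$, where

$$\nu_m=\frac{n-m+2}{(n-m+3)\,d_m(d_m+1)}\ge\frac1{d_md_{m-1}}.$$

The inequality holds because $d_{m-1}=d_m+2$ and $n-m+2\ge d_m+1$.

Thus $w$ is a polynomial of degree at most $k$. Its linear coefficient comes exactly from the *excursions*: paths with steps $\pm1$ that are positive except at their endpoints. These all contribute with sign $(-1)^N$. Consequently

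$$|w'(0)|\ge\sum_{\text{excursions }(m_j)}\ \prod_{j=0}^{2N-1}\frac1{d_{m_j}}.\tag{5}$$

### 3.3 Counting excursions

Let $Z_m$ be the sum of $\prod_{j<N}d_{m_j}^{-1}$ over all $\pm1$ paths $m_0=0,m_1,\dots,m_N=m$ with $m_1,\dots,m_N\ge1$. Let $Z=\sum_{m=1}^NZ_m$. Cutting each excursion in the middle shows that the right side of (5) equals

$$\sum_m\frac{d_0}{d_m}Z_m^2\ge\frac{Z^2}N.$$

We estimate $Z$ by a change of measure of Doob type. Consider the walk from $0$ that, at time $j<N$ and height $m$, moves by $\pm1$ with probability

$$\frac{d_m\pm2(N-j)}{2d_m}.$$

Put $z_l=n+2-k+4l$, which is positive for $l\ge0$. After $a$ up steps and $b$ down steps, the two numerators are $z_{N-a}$ and $z_b$. Along a path of length $N$, the numerators are therefore $z_0,\dots,z_N$ with one term omitted. So the path has probability at most

$$2^{-N}z_1\cdots z_N\prod_{j<N}d_{m_j}^{-1}.$$

Every up probability is at least $1/2$. By coupling with simple random walk, our walk is positive at times $1,\dots,N$ with probability at least

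$$2^{-N}\binom{N-1}{\lfloor(N-1)/2\rfloor}\ge\frac1{2N}.$$

Hence $Z\ge2^N/(2Nz_1\cdots z_N)$.

Markov's polynomial inequality states that $|w'(0)|\le2k^2\max_{[0,1]}|w|$ when $\deg w\le k$. Combining the estimates,

$$K(n,k)\ge\Big(\frac n2\Big)^k\frac{Z^2}{2k^2N}\ge k^{-5}\prod_{l=1}^N\Big(\frac n{z_l}\Big)^2 .$$

Finally,

$$\sum_{l=1}^N\ln\frac{z_l}n\le\frac14\int_{n-k}^{n+k}\ln\frac{z+6}n\,dz\le-\frac n2\varphi(k/n)+\frac14\int_0^{2n}\ln\Big(1+\frac6z\Big)dz .$$

The last term is $O(\ln n)$. This proves the lower bound for even $k$.

### 3.4 Odd lengths

The case $k=1$ is trivial. For odd $k\ge3$, take $n-1$ PSD matrices whose mean has norm $\mu$, and let $W'_{k-1}$ be their averaged product of length $k-1$. Append $A_n=tI$ with $t\in\{0,\mu\}$.

In both cases the new mean has norm at most $\mu$. The two values of $W_k$ differ by $(k/n)\mu W'_{k-1}$. Hence

$$K(n,k)\ge\frac k{2n}K(n-1,k-1).$$

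The identity

$$n\varphi(k/n)=k+k\ln n-\tfrac12(n+k)\ln(n+k)+\tfrac12(n-k)\ln(n-k)$$

shows that replacing $(n,k)$ by $(n-1,k-1)$ changes the exponent by $O(\ln n)$. Theorem 1 follows. ∎

## 4. Upper bounds in Theorem 3

### 4.1 A family of quadratic forms

Fix $x$ and let $\Omega=\{*\}\cup[0,\omega]$. For $u\in\Omega^n$, list the indices with $u_i\ne*$ as $i_1,\dots,i_m$, in increasing order of $u_i$. Ties have measure zero below. Put

$$\Psi(u)=(-H_{i_m})\cdots(-H_{i_1})x .$$

Let $\delta$ be the unit mass at $*$, and let $m_s$ be Lebesgue measure on $[0,s]$. Let $\Delta_s$ be the image of $m_s$ under $t\mapsto(t,t)$. For $g,c\ge0$, define a measure on $\Omega^2$ by

$$G=\delta\otimes\delta+\delta\otimes m_s+m_s\otimes\delta+g\,m_s\otimes m_s+c\,\Delta_s,$$

and set

$$F(s,g,c)=\int\langle\Psi(u),\Psi(v)\rangle\prod_{i=1}^n dG(u_i,v_i).$$

On a bounded function $f$ on $\Omega$, with $b=\int_0^sf$, the measure $G$ gives the quadratic form

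$$(f(*)+b)^2+(g-1)b^2+c\int_0^sf^2.\tag{6}$$

This form is PSD if $g\ge1$. By Cauchy–Schwarz it is also PSD if $c\ge s$. In either case its tensor powers are PSD, first on finite sums of product functions and then on all bounded measurable functions by $L^2$ approximation.

**Lemma 5.** We have $\mathbb E|Tx|^2=F(\omega,0,\omega)$ and $|\langle x,\mathbb ETx\rangle|\le F(\omega/2,2,0)$.

*Proof.* Generate $\pi$ by sorting independent uniform times $t_i\in[0,\omega]$. Expanding the product gives

$$Tx=\sum_{U\subseteq[n]}\omega^{|U|}\Psi(t^U),$$

where $t^U_i=t_i$ for $i\in U$ and $t_i^U=*$ otherwise. Square this and take expectations. In a term indexed by two sets, each index belongs to neither set, to one, or to both. These cases give the four nonzero terms of $G$ with $(s,g,c)=(\omega,0,\omega)$.

Likewise $\mathbb ETx=\int\Psi\,d(\delta+m_\omega)^{\otimes n}$. In $\langle x,\Psi(u)\rangle$, move the factors with $u_i>\omega/2$ to the left argument and reflect their times by $t\mapsto\omega-t$. This gives $\langle x,\mathbb ETx\rangle=F(\omega/2,0,0)$.

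When $c=0$, the forms (6) for $g=0$ and $g=2$ are $(f(*)+b)^2-b^2$ and $(f(*)+b)^2+b^2$. Expanding the tensor powers writes $F(\omega/2,2,0)$ as a sum of nonnegative terms, and $F(\omega/2,0,0)$ as a signed sum of the same terms. ∎

**Lemma 6.** Let $g,c\ge0$ be $C^1$ functions of $s$ on an interval in $(0,\omega]$, and let $\kappa(s)\ge0$. Suppose that (6) is PSD, $g'\le0$, $c'=-\kappa c$, and

$$M=\begin{pmatrix}2-c-\kappa&g-\kappa\\g-\kappa&-g'-\kappa g\end{pmatrix}\succeq0 .$$

Then $F(s)=F(s,g(s),c(s))$ is locally Lipschitz, and its right derivative satisfies $F'\le-\lambda\kappa F$.

*Proof.* The function $\Psi$ is bounded, and increasing $s$ by $h$ changes $G$ by $O(h)$ in total variation. So $F$ is locally Lipschitz, and up to $O(h^2)$ we may vary one tensor factor at a time.

Fix $s$ and $i$. Regard $\Psi$ with $u_i=t$ as a function $f_i(t)$ of the other coordinates. Give such functions the semi-inner product induced by $G^{\otimes(n-1)}$. Put $\xi_i=f_i(*)$ and $b_i=\int_0^sf_i$.

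The other times are at most $s$, so $f_i(t)=-H_i\xi_i$ for $t>s$. Therefore

$$F'=\sum_i\Big[-2\langle\xi_i,H_i\xi_i\rangle-2g\langle b_i,H_i\xi_i\rangle+c|H_i\xi_i|^2+g'|b_i|^2+c'\int_0^s|f_i|^2\Big].$$

Write $\langle a,b\rangle_i=\langle a,H_ib\rangle$, which is again a semi-inner product. Use $H_i^2\preceq H_i$ in the third term. In the last two terms use $H_i\preceq I$ and $g',c'\le0$. The $i$th bracket is then at most

$$-(2-c)|\xi_i|_i^2-2g\langle\xi_i,b_i\rangle_i+g'|b_i|_i^2-\kappa c\int_0^s|f_i|_i^2 .$$

Since $M\succeq0$, this is at most

$$-\kappa\Big[|\xi_i|_i^2+2\langle\xi_i,b_i\rangle_i+g|b_i|_i^2+c\int_0^s|f_i|_i^2\Big]=-\kappa\int\langle\Psi(u),H_i\Psi(v)\rangle\,dG^{\otimes n}.$$

Sum over $i$ and use $\sum H_i\succeq\lambda I$. ∎

### 4.2 Choosing the weights

Let $r,\sigma>0$ and $\chi\in\{0,1\}$. Let $\rho(s)$ satisfy $\rho'=(1+\rho)^2$ and $0<|\rho|\le r$. Define

$$Y=\sigma\Big(\rho+\frac{1+r^2}2\Big),\qquad\Gamma=\sigma(1+\rho)\Big(1+\frac{r^2}\rho\Big),\qquad y=Y+\frac\chi2,$$

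and take $g=\Gamma/y$, $c=\chi/y$ and $\kappa=y'/y$. In both applications below, $Y>0$ and $\Gamma\ge0$. Then $\kappa\ge0$ and $c'=-\kappa c$, and direct differentiation gives

$$yM=\begin{pmatrix}2Y-Y'&\Gamma-Y'\\\Gamma-Y'&-\Gamma'\end{pmatrix}=\sigma(r^2-\rho^2)\begin{pmatrix}1\\1+1/\rho\end{pmatrix}\begin{pmatrix}1\\1+1/\rho\end{pmatrix}^{\!\top}\succeq0 .$$

In particular $g'\le-\kappa g\le0$. By Lemma 6, $y^\lambda F$ is nonincreasing wherever (6) is PSD.

Both applications start with $\rho=s/(1-s)$. Then $g=O(1/s)$ near $0$, so $G\to\delta\otimes\delta$ in total variation and $F\to|x|^2$ as $s\downarrow0$.

**The mean.** Take $\chi=0$, $\sigma=1$, $r=\omega/(2-\omega)$, and $\rho=s/(1-s)$ on $(0,\omega/2]$. At the right endpoint, $\rho=r$ and $g=2$. Hence $g\ge2$ throughout, and (6) is PSD. We obtain

$$F(\omega/2,2,0)\le\Big(\frac{1+r^2}{(1+r)^2}\Big)^\lambda|x|^2=p(\omega)^\lambda|x|^2 .$$

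Reversing $\pi$ shows that $\mathbb ET$ is symmetric. So Lemma 5 gives $\|\mathbb ET\|\le p(\omega)^\lambda$.

**The mean square.** Take $\chi=1$ and $r=\tau/(1-\tau)<1$. We use two pieces, with a scale $\sigma_0>0$ chosen below.

* On $(0,\tau]$, let $\rho=s/(1-s)$ and $\sigma=\sigma_0/(1+r)^2$.
* On $[\tau,\omega]$, restart at $\rho(\tau)=-r$, with $\sigma=\sigma_0/(1-r)^2$.

At $s=\tau$ both pieces give $Y=\sigma_0/2$ and $\Gamma=\sigma_0$. So $y$, $g$, $c$ and $F$ are continuous there.

On the second piece, $1/(1+\rho)$ decreases at unit speed. By (2),

$$\frac1{1-r}-\frac1{1-r^2}=\frac{\tau(1-\tau)}{1-2\tau}=\omega-\tau .$$

Thus $\rho$ increases from $-r$ to $\rho(\omega)=-r^2$. It follows that $\Gamma\ge0$ and $g(\omega)=0$. Also

$$Y(0)=\frac{\sigma_0}2(1-2\tau+2\tau^2),\qquad Y(\omega)=\frac{\sigma_0}{2(1-2\tau)}.$$

Choose $\sigma_0$ so that $Y(\omega)=\frac1\omega-\frac12$, which is positive. Then $c(s)\ge c(\omega)=\omega\ge s$, so (6) is PSD throughout. Finally,

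$$\frac{y(0)}{y(\omega)}=\frac\omega2+\Big(1-\frac\omega2\Big)(1-2\tau)(1-2\tau+2\tau^2)=q(\omega).$$

Hence $\mathbb E|Tx|^2=F(\omega,0,\omega)\le q(\omega)^\lambda|x|^2$. ∎

## 5. Sharpness in Theorems 2 and 3

Let $\ell$ be even, and work in $(\mathbb R^L)^{\otimes\ell}$. For each tensor factor, take the $L$ coordinate projections acting on that factor. These $\ell L$ projections commute and sum to $\ell I$.

Let $v=L^{-1/2}(1,\dots,1)^\top$ and $R=2vv^\top-I$. This is the reflection about the mean used in Grover's algorithm [17]. Add one more orthogonal projection,

$$H_0=\tfrac12(I-R^{\otimes\ell}).$$

Then (1) holds with $n=\ell L+1$ and $\lambda=\ell$. Take $x=v^{\otimes\ell}$.

Generate $\pi$ from independent uniform times in $[0,1]$, and condition on the time $t$ of $H_0$. Since $I-\omega H_0=(1-\frac\omega2)I+\frac\omega2R^{\otimes\ell}$,

$$Tx=\Big(1-\frac\omega2\Big)(1-\omega)^\ell x+\frac\omega2\,z_1\otimes\cdots\otimes z_\ell .\tag{7}$$

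Here the $z_a$ are conditionally independent copies of the following vector $z$. Let $\eta$ be the fraction of the $L$ coordinates processed before time $t$, so that $L\eta$ is binomial with parameters $L$ and $t$. The entries of $\sqrt L\,z$ are $1+\omega-2\omega\eta$ on those coordinates and $(1-\omega)(1-2\omega\eta)$ on the rest. Therefore

$$\langle v,z\rangle=\tilde p(\eta):=1-\omega+2\omega^2\eta(1-\eta),$$

$$|z|^2=\tilde q(\eta):=1-\omega(2-\omega)\big[\eta+(1-\eta)(1-2\omega\eta)^2\big].$$

As $\ell$ is even, both $(1-\omega)^\ell$ and $(\mathbb E[\tilde p(\eta)\mid t])^\ell$ are nonnegative. We may thus drop the first term of (7) when bounding either moment from below. Since $\eta\to t$ in probability as $L\to\infty$,

$$\liminf_{L\to\infty}\langle x,\mathbb ETx\rangle\ge\frac\omega2\int_0^1\tilde p(t)^\ell dt,\qquad\liminf_{L\to\infty}\mathbb E|Tx|^2\ge\frac{\omega^2}4\int_0^1\tilde q(t)^\ell dt .$$

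As $\ell\to\infty$, the $\ell$th roots of the right sides tend to $\max_{[0,1]}|\tilde p|$ and $\max_{[0,1]}\tilde q$. We have $\tilde p(1/2)=p(\omega)$, and (2) gives $\tilde q(\tau/\omega)=q(\omega)$. So both bases in Theorem 3 are optimal.

For Theorem 2, take $\omega=1$ and $A_i=I-H_i$. These are orthogonal projections with $\|\bar A\|\le1-\ell/n$. An inequality $\|W_n\|\le\|\bar A\|^{cn}$ would give $\|\mathbb ET\|\le e^{-c\ell}$ for all $L$ and $\ell$. This forces $e^{-c}\ge p(1)=1/2$, that is, $c\le\ln2$. ∎

## 6. Consequences and scope

Tensor squares, as used in [1], turn Theorem 2 into a comparison of actual convergence rates on each instance.

Consider the iteration $x\leftarrow A_ix$. Let $x^{(j)}$ be the iterate after $j$ epochs of $n$ steps, and put

$$\varrho=\sup_{x^{(0)}}\ \limsup_{j\to\infty}\big(\mathbb E|x^{(j)}|^2\big)^{1/j}.$$

Write $\varrho_{\rm iid}$ for independent uniform sampling and $\varrho_{\rm rr}$ for a fresh random permutation in each epoch.

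**Corollary 7.** If $0\preceq A_i\preceq I$, then $\varrho_{\rm rr}\le\varrho_{\rm iid}^{\ln2}$.

*Proof.* For a random $d\times d$ matrix $S$ and a unit vector $x$,

$$d^{-1/2}\,\mathbb E|Sx|^2\le\|\mathbb E\,S\otimes S\|\le\sum_{a=1}^d\mathbb E|Se_a|^2 .$$

So $\varrho$ is the spectral radius of the expected tensor square of one epoch. Put $B_i=A_i\otimes A_i$. The two expected tensor squares are the symmetric matrices $\bar B^n$ and $W_n(B_1,\dots,B_n)$. Since $0\preceq B_i\preceq I$, Theorem 2 applies. ∎

Thus reshuffling asymptotically needs at most $1/\ln2<1.443$ times as many steps as independent sampling, on every instance. This covers Kaczmarz iteration on consistent systems and exact block coordinate descent on positive definite quadratics.

There are two further immediate applications.

* **Shuffled SOR.** Take a consistent PSD system with unit diagonal and smallest nonzero eigenvalue $\lambda$. Write its matrix as the Gram matrix of unit vectors $a_i$, and apply Theorem 3 to $H_i=a_ia_i^\top$ on their span. Each sweep multiplies the expected squared energy error by at most $q(\omega)^\lambda$. This removes the dependence on the largest eigenvalue questioned in [11], for every $\omega\in(0,2)$.
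* **Gibbs sampling.** Suppose the random-scan Gibbs sampler on a finite state space with $n$ sites has spectral gap $\gamma$. Its updates are orthogonal projections on the mean-zero functions. By Theorem 2, a sweep in uniformly random order has spectral gap at least $1-(1-\gamma)^{n\ln2}\ge1-2^{-n\gamma}$. For a fixed order, the sharp guarantee is only of order $\gamma/n$ [14].

**What is not claimed.** The polynomial factor in Theorem 1 is not determined. The examples in Section 5 use projections of high rank and $\lambda\to\infty$, so the constants need not be optimal in the special classes above. For coordinate descent, where $\lambda\le1$, the one-sweep bound of [12] is stronger than $(16/27)^\lambda$. Corollary 7 does not settle the conjecture of [13] that reshuffling is always at least as fast for scalar coordinate descent on quadratics.
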